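\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\OPT}{\operatorname{OPT}}
\setlist[enumerate]{itemsep=2pt,topsep=4pt,leftmargin=*}
\title{A Tight $4/3$ Bound for Half-Integral\\
Minimum Strongly Connected Spanning Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We round every half-integral solution of the cut LP for the unweighted minimum
strongly connected spanning subgraph problem within a factor of $4/3$, in
deterministic polynomial time. The previous rounding factor was $3/2$
[Hershkowitz, Kehne, Ravi, IPL'21], and $4/3$ is best possible. The proof rests
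on a structural theorem: every $2$-arc-connected digraph has a directed cycle
with two chords. We do not improve the approximation ratio for arbitrary
digraphs.
\end{abstract}

\section{Introduction}\label{sec:introduction}

In the \emph{minimum strongly connected spanning subgraph} (SCSS) problem, the
input is a strongly connected digraph $G=(V,E)$, and the goal is to retain as
few arcs as possible while every vertex still reaches every other. We write
$n=|V|\ge2$ and $m=|E|$, and denote the optimum by $\OPT(G)$. The standard
relaxation is the \emph{cut LP},
\begin{equation}\label{eq:lp}
 \min\bigl\{x(E)\ :\ x\in\mathbb R_{\ge0}^E,\quad
 x(\delta^+(S))\ge1\ \text{ for all }\varnothing\ne S\subsetneq V\bigr\},
\end{equation}
where $\delta^+(S)$ is the set of arcs leaving $S$. Its value lies between $n$
and $\OPT(G)$.

The union of an in-arborescence and an out-arborescence is a
$2$-approximation~\cite{FJ81}. Khuller, Raghavachari, and
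Young~\cite{KRY95,KRY96} brought the ratio down to about $1.617$ by contracting
long cycles. Vetta~\cite{Vetta01} and Berman, DasGupta, and
Karpinski~\cite{BDK09} reached $3/2$ using lower bounds from bipartite matching,
and Hajiaghayi and Yun~\cite{HY26} recently obtained $3/2-\varepsilon_0$ with
$\varepsilon_0>2^{-331}$. In the other direction, the integrality gap
of~\eqref{eq:lp} is at least $4/3$~\cite{BDK09}. This suggests asking whether
$4/3$ can be achieved.

A natural first test is the class of half-integral solutions, since these
already give the $4/3$ lower bound. Hershkowitz, Kehne, and Ravi~\cite{HKR21}
round such solutions within $3/2$. Their result allows arc weights, and with
weights it is optimal~\cite{LOS12}. For unit weights, we determine the exact
factor.

\begin{theorem}\label{thm:main}
Let $x$ be a feasible solution of~\eqref{eq:lp} whose positive coordinates are
all at least $1/2$. A deterministic polynomial-time algorithm finds a strongly
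connected spanning subgraph of the support of $x$ with at most
\[
 \tfrac23\bigl(x(E)+n-1\bigr)<\tfrac43\,x(E)
\]
arcs. The constant $4/3$ cannot be lowered, even when $x$ is an optimal solution
with every coordinate equal to $1/2$.
\end{theorem}

Theorem~\ref{thm:main} follows from a bound that holds in every strongly
connected digraph. An arc is a \emph{strong bridge} if its deletion destroys
strong connectivity.

\begin{theorem}\label{thm:count}
Let $G$ be a strongly connected digraph with $n\ge2$ vertices, $m$ arcs, and $b$
strong bridges, where parallel arcs are allowed. In $O(n^4m)$ time we can find a
strongly connected spanning subgraph of $G$ with at most $(m+b+2n-2)/3$ arcs.
For infinitely many $n$, there is a digraph with $b=0$ for which this number
equals $\OPT(G)$.
\end{theorem}

We record two further consequences. The first concerns the maximization version
of the minimum equivalent digraph problem, in which the number of deleted arcs
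is the objective. Berman, DasGupta, and Karpinski~\cite{BDK09} gave a
$2$-approximation for it and showed that its LP has integrality gap at least
$3/2$. The second reduces SCSS to the \emph{$2$-arc-connected spanning
multi-subgraph} problem, in which an arc may be bought twice and the total
number of copies is minimized.

\begin{corollary}\label{cor:consequences}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item On $2$-arc-connected digraphs, the maximum number of arcs that can be
deleted while preserving reachability has a deterministic polynomial-time
$3/2$-approximation.
\item An $\alpha$-approximation for the unweighted $2$-arc-connected spanning
multi-subgraph problem gives a $\frac23(1+\alpha)$-approximation for unweighted
SCSS on all digraphs.
\end{enumerate}
\end{corollary}

These results fall short of a $4/3$-approximation for SCSS, and they do not
improve the ratio of~\cite{HY26} on arbitrary digraphs.
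Corollary~\ref{cor:consequences}(ii) beats $3/2$ only when $\alpha<5/4$, whereas
the $k$-arc-connectivity bound of~\cite{HY26} gives $\alpha=11/8$. What we settle
is the passage from a half-integral solution to an integral one.

\paragraph{Related work.}
When $b=0$, the argument of~\cite{BDK09} for the maximization problem keeps an
out-arborescence and at most half of the other arcs, for a total of $(m+n-1)/2$.
Theorem~\ref{thm:count} replaces this half by a third. Laekhanukit, Oveis Gharan,
and Singh~\cite{LOS12} round~\eqref{eq:lp} by sampling two arborescences
independently, which is also the algorithm analyzed in~\cite{HKR21}. In
undirected graphs, the $4/3$ bound of M\"omke and Svensson~\cite{MS16} for
graphic TSP on subcubic graphs is a result of the same kind as ours, proved by
different means. The framework of repeatedly contracting a cycle is due
to~\cite{KRY95}. Our extremal choice of a cycle follows an idea that is familiar
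from non-separating cycles in undirected graphs~\cite{Tutte63,TT81}.

\section{Overview}\label{sec:overview}

A \emph{chord} of a cycle is an arc that joins two of its vertices and is not
one of its arcs. Our algorithm, \emph{chord contraction}, buys a cycle,
contracts it, and repeats. Earlier contraction algorithms prefer long cycles. We
ignore length and count chords.

\subsection{Two chords per cycle suffice}

If the algorithm performs $q$ contractions, it buys exactly $n-1+q$ arcs.
Contracting a cycle with $c$ chords lowers the quantity $m-n+1$ by $c+1$. So one
chord per cycle gives $q\le(m-n+1)/2$, and two chords per cycle give
$q\le(m-n+1)/3$. A half-integral solution of value $n$ corresponds to a
$2$-arc-connected digraph with $m=2n$, where these two bounds yield the factors
$3/2$ and $4/3$. Contraction preserves $2$-arc-connectivity. It therefore
suffices to prove the following.

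\begin{theorem}\label{thm:chords}
Every $2$-arc-connected digraph with at least two vertices has a cycle with at
least two chords. Such a cycle can be found in $O(n^3m)$ time.
\end{theorem}

\subsection{Finding the second chord}

One chord is easy to find. The last vertex of a maximal path has two arcs back
into the path. One of them closes a cycle, and the other is a chord of that
cycle.

\paragraph{Two sources of a second chord.}
First, suppose that a cycle $C$ has a chord and that some arc of $C$ can be
bypassed by a path outside $C$. The longer cycle keeps the old chord and gains
the bypassed arc as another. Second, remove any cycle $\Gamma$ and take a path
in the remainder that is maximal at both ends. If both ends have suitable arcs
to and from $\Gamma$, then the path can be inserted into $\Gamma$ so that each
end has a chord. Either construction can fail. The vertex before an entry point
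of $C$ may have no useful way out, and an end of the maximal path may send all
of its arcs back into the path.

\paragraph{An extremal pair.}
To control these failures, we choose a strongly connected set $K$ and a cycle
$C$ that has a chord and avoids $K$. We make $K$ as large as possible. Subject
to that, we minimize the set $Z$ of vertices that $C$ cuts off from $K$. The
minimality of $Z$ forces the vertices at which arcs leave $Z$ to form an
interval $L$ of $C$.

\paragraph{The vertex after the interval.}
Let $s$ be the vertex of $C$ that follows $L$. If there is a second route to $s$
from the last vertex of $L$, then extending that route to a maximal path gives
two chords. Otherwise, the vertices that reach $s$ without using $L$ are
disjoint from a strongly connected set larger than $K$. By the maximality of
$K$, they span no cycle with a chord. Now neither end of a maximal path through
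$s$ can get stuck on the path itself, and the second construction applies.

\section{Preliminaries}\label{sec:preliminaries}

Digraphs may have parallel arcs but have no loops. Paths and cycles are directed
and simple. A path may consist of one vertex, and a cycle has at least two. For
a path or cycle $C$, we write $C[u,v]$ for its subpath from $u$ to $v$; this is
the single vertex $u$ when $u=v$. The subgraph of $D$ induced by $S$ is $D[S]$,
and $D-S=D[V(D)\setminus S]$.

A digraph is \emph{$2$-arc-connected} if at least two arcs leave each nonempty
proper vertex subset. By taking complements, at least two arcs also enter each
such subset. In particular, all indegrees and outdegrees are at least two.

A parallel copy or a reverse of an arc of a cycle counts as a chord, provided it
is not itself an arc of the cycle. A cycle is \emph{chorded} if it has at least
one chord. We use three elementary constructions.

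\begin{lemma}[Closing a path]\label{lem:close}
Let $Q$ be a path from $f$ to $z$. If at least two arcs leaving $z$ end on $Q$,
then $z$ has an outneighbor $t$ on $Q$ such that $Q[t,z]$, together with an arc
$zt$, is a chorded cycle. The symmetric statement holds for arcs entering $f$.
\end{lemma}
\begin{proof}
Let $t$ be the earliest outneighbor of $z$ on $Q$. Every other arc from $z$ to
$Q$ is a chord of the resulting cycle.
\end{proof}

\begin{lemma}[Detours]\label{lem:detour}
Let $yp$ be an arc of a chorded cycle $C$. Suppose that some path from $y$ to
$p$ has at least one internal vertex and has no internal vertex on $C$. Then
replacing $yp$ by this path gives a cycle with at least two chords.
\end{lemma}
\begin{proof}
The new cycle contains $V(C)$. It uses neither the arc $yp$ nor a chord of $C$.
\end{proof}

\begin{lemma}[Inserting a path]\label{lem:insert}
Let $\Gamma$ be a cycle, and let $Q$ be a path from $f$ to $z$ that is
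vertex-disjoint from $\Gamma$. Let $A$ be the set of inneighbors of $f$ on
$\Gamma$, and let $B$ be the set of outneighbors of $z$ on $\Gamma$. If $A$ and
$B$ are nonempty, then some cycle contains $V(Q)\cup A\cup B$.
\end{lemma}
\begin{proof}
For $u\in A$ and $t\in B$, consider the shortest walk of positive length from
$u$ to $t$ along $\Gamma$. When $u=t$, this walk goes once around $\Gamma$.
Choose $u$ and $t$ so that the walk is as short as possible. None of its
internal vertices lies in $A\cup B$, since such a vertex could replace $u$ or
$t$. Hence $\Gamma[t,u]$ contains $A\cup B$. The required cycle consists of
$uf$, $Q$, $zt$, and $\Gamma[t,u]$.
\end{proof}

\section{A cycle with two chords}\label{sec:chords}

This section proves Theorem~\ref{thm:chords}. Let $D=(V,E)$ be
$2$-arc-connected, with $n\ge2$. In
Sections~\ref{subsec:pair}--\ref{subsec:finish} we assume that no cycle of $D$
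has two chords, and we derive a contradiction. Section~\ref{subsec:search} turns
the argument into an algorithm.

\subsection{The extremal pair}\label{subsec:pair}

A \emph{pair} $(K,C)$ consists of a nonempty vertex set $K$ for which $D[K]$ is
strongly connected, and a chorded cycle $C$ disjoint from $K$. Pairs exist.
Indeed, Lemma~\ref{lem:close} applied to a maximal path gives a chorded cycle.
This cycle is not spanning, because a spanning cycle has $m-n\ge n\ge2$ chords.
Any single vertex outside it can serve as $K$.

For a pair $(K,C)$, define
\[
 Z(K,C)=V(C)\cup\{v\in V\setminus V(C):
          v\text{ does not reach }K\text{ in }D-V(C)\}.
\]
Choose a pair with $|K|$ maximum and, subject to this, with $|Z(K,C)|$ minimum.
Put $Z=Z(K,C)$. Let $L$ be the set of tails of the arcs leaving $Z$, and call
its members \emph{exits}.

Since $K\cap Z=\varnothing$, the set $L$ is nonempty. A vertex outside $Z$ has a
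path to $K$ in $D-V(C)$, and no vertex of that path belongs to $Z$. Thus
\begin{equation}\label{eq:return}
 \text{every vertex outside $Z$ reaches $K$ in $D-Z$.}
\end{equation}
It follows that $L\subseteq V(C)$, since an exit outside $C$ would reach $K$ in
$D-V(C)$.

\begin{lemma}[Chorded cycles contain all exits]\label{lem:all-exits}
Every chorded cycle of $D[Z]$ contains $L$.
\end{lemma}
\begin{proof}
If $C'$ is such a cycle, then $(K,C')$ is a pair, and~\eqref{eq:return} gives
$Z(K,C')\subseteq Z$. An exit outside $C'$ would reach $K$ in $D-V(C')$. The
inclusion would then be strict, contrary to our choice.
\end{proof}

\subsection{The exits form an interval}\label{subsec:interval}

\begin{lemma}[Structure of the exits]\label{lem:interval}
The set $L$ is a proper subset of $V(C)$ and is the vertex set of a subpath
$p_1,\dots,p_\ell$ of $C$. Moreover, there is a path from $K$ to $p_1$ that meets
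$L$ only in $p_1$.
\end{lemma}
\begin{proof}
Let $yp$ be an arc of $C$ with $y\notin L$ and $p\in L$. We first show that $y$
is the tail of a chord of $C$.

Put $R=Z\setminus V(C)$. Every arc with its tail in $R\cup\{y\}$ ends in $Z$.
Suppose that $y$ has an outneighbor in $R$. Starting from that vertex, grow a
path $Q$ in $D[R]$ until its last vertex $z$ has no outneighbor in
$R\setminus V(Q)$. All arcs leaving $z$ then end on $Q$ or on $C$. They cannot
all end on $Q$, because Lemma~\ref{lem:close} would give a chorded cycle in
$D[R]$, contradicting Lemma~\ref{lem:all-exits}.

Let $t$ be the first outneighbor of $z$ on the path $C[p,y]$. Going from $y$
through $Q$ to $t$, and then along $C[t,y]$, gives a cycle of $D[Z]$. It
contains every outneighbor of $z$, so it is chorded. By
Lemma~\ref{lem:all-exits} it contains $p$, which forces $t=p$. But then $Q$
gives a detour around the arc $yp$, and Lemma~\ref{lem:detour} yields a cycle
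with two chords.

Hence all arcs leaving $y$ end on $C$, and one of them is a chord. As $C$ has
only one chord, at most one arc of $C$ goes from $V(C)\setminus L$ to $L$. So
either $L=V(C)$ or $L$ is the vertex set of a subpath of $C$.

Now take a path from $K$ that meets $C$ only in its last vertex $v$, and let $u$
be the predecessor of $v$ on $C$. We claim that $u\notin L$. Otherwise $u$ has
an outneighbor $o\notin Z$. By~\eqref{eq:return} and the strong connectivity of
$D[K]$, there is a path from $o$ to $v$ that meets $C$ only in $v$. Together
with the arc $uo$, it is a detour around $uv$, which
Lemma~\ref{lem:detour} rules out.

The claim shows that $L\ne V(C)$ and that $v\notin\{p_2,\dots,p_\ell\}$.
Appending $C[v,p_1]$ to our path gives the required path from $K$ to $p_1$.
\end{proof}

\subsection{The vertex after the last exit}\label{subsec:after}

Let $e=p_\ell s$ be the arc of $C$ leaving $p_\ell$, so that $s\notin L$. Define
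\[
 Y=Z\setminus L,\qquad
 X=\{v\in V\setminus L: v\text{ reaches }s\text{ in }D-L\}.
\]
Both sets contain $s$. The definitions give
\begin{equation}\label{eq:closed}
 \text{every arc leaving $Y$ ends in $L$, and every arc entering $X$ starts
 in $L$.}
\end{equation}
In particular, a path of $D-L$ that starts in $Y$ stays in $Y$. By
Lemma~\ref{lem:all-exits}, $D[Y]$ has no chorded cycle.

\begin{lemma}[Paths ending in $Y$]\label{lem:end}
If $Q$ is a path of $D-L$ whose last vertex $z$ lies in $Y$, then $z$ has an
outneighbor outside $V(Q)$.
\end{lemma}
\begin{proof}
Otherwise Lemma~\ref{lem:close} gives a chorded cycle through $z$ in $D-L$.
By~\eqref{eq:closed}, this cycle lies in $D[Y]$, which is impossible.
\end{proof}

\begin{lemma}[No second route from $p_\ell$]\label{lem:route}
The arc $e$ is the only arc from $p_\ell$ to $X$.
\end{lemma}
\begin{proof}
Suppose that $e'\ne e$ is another such arc. Take a path in $D-L$ from the head
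of $e'$ to $s$, and extend it forward in $D-L$ for as long as possible. Call the
result $Q$ and its last vertex $z$. Then $z\in Y$, and all outneighbors of $z$
lie in $V(Q)\cup L$. By Lemma~\ref{lem:end}, at least one of them lies in $L$.

Let $p_j$ be the outneighbor of $z$ with the smallest index. The cycle formed by
$e'$, $Q$, $zp_j$, and $C[p_j,p_\ell]$ contains $s$ and every outneighbor of
$z$. So $e$ is a chord of it, and so is one of the arcs leaving $z$. These two
chords have different tails, a contradiction.
\end{proof}

\begin{lemma}[A cycle avoiding $X$]\label{lem:gamma}
There is a cycle $\Gamma$ that contains $C[p_1,p_\ell]$ as a subpath and is
disjoint from $X$. Moreover, $D[X]$ has no chorded cycle.
\end{lemma}
\begin{proof}
Let $o\notin Z$ be an outneighbor of $p_\ell$. Since $o\ne s$,
Lemma~\ref{lem:route} gives $o\notin X$. By~\eqref{eq:return} and the strong
connectivity of $D[K]$, the vertex $o$ reaches every vertex of $K$ in $D-L$.
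Hence $K\cap X=\varnothing$.

By Lemma~\ref{lem:interval}, there is then a walk $W$ from $o$ to $p_1$ that
visits $K$ and meets $L$ only in its last vertex. It starts outside $X$, so
by~\eqref{eq:closed} it never enters $X$. Shorten $W$ to a path from $o$ to
$p_1$. This path, together with $C[p_1,p_\ell]$ and the arc $p_\ell o$, forms the
cycle $\Gamma$.

The set $K'=K\cup V(W)\cup L$ induces a strongly connected subgraph, properly
contains $K$, and is disjoint from $X$. A chorded cycle of $D[X]$ would form a
pair with $K'$, contrary to the maximality of $|K|$.
\end{proof}

\subsection{A path that is maximal at both ends}\label{subsec:finish}

Since $s\in X$, the vertex $s$ is not on $\Gamma$. Choose a path $Q$ of
$D-V(\Gamma)$ through $s$, with first vertex $f$ and last vertex $z$, such that:
\begin{enumerate}[label=(\alph*)]
\item all inneighbors of $f$ and all outneighbors of $z$ lie in
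$V(Q)\cup V(\Gamma)$;
\item if $D$ has an arc $zf$, then every arc entering or leaving $V(Q)$ has its
other end on $\Gamma$.
\end{enumerate}
Such a path is obtained from the single vertex $s$ by fewer than $n$ extensions.
If (a) fails, we add a vertex at one end. If (b) fails, then $Q$ and $zf$ form a
cycle. We reopen this cycle so that it starts or ends at the offending arc, and
then add the other end of that arc. Each extension enlarges $V(Q)$.

The path $Q$ avoids $L$ and passes through $s$, so $f\in X$ and $z\in Y$. By (a)
and Lemma~\ref{lem:end}, $z$ has an outneighbor on $\Gamma$. Likewise, $f$ has an
inneighbor on $\Gamma$. If it did not, Lemma~\ref{lem:close} would give a
chorded cycle through $f$ in $D-L$. That cycle would lie in $D[X]$, contradicting
Lemma~\ref{lem:gamma}.

By (a) and Lemma~\ref{lem:insert}, some cycle contains $f$, $z$, every
inneighbor of $f$, and every outneighbor of $z$. It has a chord entering $f$ and
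a chord leaving $z$. Under our assumption these are the same arc, which is
therefore an arc $zf$.

Let $Q^\circ$ be the cycle formed by $Q$ and this arc. It passes through $s$ and
avoids $L$, so $V(Q)\subseteq X\cap Y$. In particular, $Q^\circ$ has no chord.
Let $ys$ be the arc of $Q^\circ$ entering $s$, and let $yt$ be another arc
leaving $y$. Then $t\notin V(Q)$, so (b) puts $t$ on $\Gamma$. Also $t\in Z$,
because $y\in Y$.

The path $\Gamma[t,p_\ell]$ lies in $Z$. This is clear if $t\in L$. If $t\in Y$,
then by~\eqref{eq:closed} the path stays in $Y$ until it reaches $p_1$, and then
it runs along $L$. Consequently, the cycle
\[
 C^*=e+Q^\circ[s,y]+yt+\Gamma[t,p_\ell]
\]
lies in $D[Z]$. It has the chord $ys$, so it contains $L$ by
Lemma~\ref{lem:all-exits}.

Finally, $2$-arc-connectivity gives an arc $g\ne e$ entering $V(Q)$. By (b), its
tail lies on $\Gamma$, and hence outside $X$. Its head lies in $X$,
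so~\eqref{eq:closed} puts its tail in $L$. Thus both ends of $g$ lie on $C^*$.
The only arc of $C^*$ entering $V(Q)$ is $e$, so $g$ is a chord of $C^*$. It
differs from $ys$, whose tail is on $Q$. This contradiction proves the existence
statement of Theorem~\ref{thm:chords}.

\subsection{A deterministic search}\label{subsec:search}

The algorithm does not compute an extremal pair. It starts with the chorded
cycle obtained from a maximal path, and returns it if it has two chords.
Otherwise it forms a pair $(K,C)$ as in Section~\ref{subsec:pair} and carries
out the constructions above.

Each appeal to the extremal choice, or to the absence of a cycle with two
chords, concerns a cycle that the proof has explicitly built. The algorithm
inspects that cycle. Since the proof ends in a contradiction, one of the
following must occur:
\begin{enumerate}
\item It finds a cycle with at least two chords, and returns it.
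\item It finds a chorded cycle $C'$ of $D[Z]$ that misses an exit. It restarts
from $(K,C')$. By the proof of Lemma~\ref{lem:all-exits}, this decreases $|Z|$.
\item It finds a chorded cycle $C'$ of $D[X]$ after constructing the set $K'$ of
Lemma~\ref{lem:gamma}. It restarts from $(K',C')$, which increases $|K|$.
\end{enumerate}
Each restart increases $(|K|,-|Z|)$ lexicographically, so there are at most
$n^2$ passes. A pass makes a constant number of graph searches and fewer than
$n$ extensions of the path in Section~\ref{subsec:finish}. It therefore takes
$O(nm)$ time. This completes the proof of Theorem~\ref{thm:chords}.\qed

\section{Final analysis}\label{sec:final}

\paragraph{Chord contraction.}
Given a strongly connected digraph $G$, add a parallel copy of every strong
bridge. If a cut of $G$ has only one arc, that arc is a strong bridge. So the
resulting digraph $D$ is $2$-arc-connected, and it has $m+b$ arcs.

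While $D$ has at least two vertices, use Theorem~\ref{thm:chords} to find a cycle
with at least two chords. Buy the arcs of $G$ that the arcs of this cycle
represent. Then contract the cycle, deleting loops and keeping parallel arcs.
When one vertex remains, return the bought arcs.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Every cut of a contracted digraph is a cut of the original one, so $D$ remains
$2$-arc-connected. By induction, the bought arcs strongly connect the set of
input vertices represented by each vertex of $D$. Hence the output is strongly
connected and spanning.

Suppose that the algorithm contracts $q$ cycles, of lengths $t_1,\dots,t_q$.
Since $\sum_i(t_i-1)=n-1$, it buys at most $\sum_i t_i=n-1+q$ arcs. The $i$-th
contraction removes at least $t_i+2$ arcs from $D$. Therefore
\[
 m+b\ \ge\ \sum_{i=1}^q(t_i+2)\ =\ n-1+3q,
\]
and the output has at most
\[
 n-1+\frac{m+b-n+1}{3}=\frac{m+b+2n-2}{3}
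\]
arcs. There are fewer than $n$ contractions, each taking $O(n^3m)$ time. The
statement about equality is proved in Appendix~\ref{app:tight}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The support of $x$ is strongly connected. Let it have $m'$ arcs and $b'$ strong
bridges. A strong bridge $e$ is the only support arc in some cut, so $x_e\ge1$.
Every other support arc has $x_e\ge1/2$. Hence $m'+b'\le2x(E)$, and
Theorem~\ref{thm:count} gives a solution with at most $\frac23(x(E)+n-1)$ arcs.
The singleton cuts give $n\le x(E)$, so this is less than $\frac43x(E)$.
Appendix~\ref{app:tight} shows that the constant is optimal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:consequences}]
For (i), we have $b=0$, so Theorem~\ref{thm:count} deletes at least
$\frac23(m-n+1)$ arcs. No solution deletes more than $m-n$.

For (ii), two copies of an optimal SCSS form a $2$-arc-connected multi-subgraph.
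The assumed algorithm therefore returns one with at most $2\alpha\OPT(G)$ arcs.
Applying Theorem~\ref{thm:count} to it leaves at most
\[
 \frac{2\alpha\OPT(G)+2n-2}{3}\le\frac23(1+\alpha)\OPT(G)
\]
arcs.
\end{proof}

\appendix
\section{A tight family of instances}\label{app:tight}

The lower bound of $4/3$ is due to Berman, DasGupta, and
Karpinski~\cite{BDK09}. We give a half-integral family with a full proof, to
show that our bounds are attained. We claim no novelty for it.

For $h\ge1$, let $G_h$ have the layers
\[
 V_0=\{w\},\qquad V_i=\{u_i,v_i\}\quad(1\le i\le h),\qquad V_{h+1}=\{w'\}.
\]
For $1\le i<h$, include the \emph{forward} arcs $u_iu_{i+1}$ and $v_iv_{i+1}$,
and the \emph{backward} arcs $u_{i+1}v_i$ and $v_{i+1}u_i$. Join $w$ in both
directions to both vertices of $V_1$, and join $w'$ in both directions to both
vertices of $V_h$. Then $n=2h+2$, all indegrees and outdegrees equal two, and
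$m=2n$.

\paragraph{The digraph is $2$-arc-connected.}
Since indegrees equal outdegrees, it suffices to show that at least four arcs
cross each cut, counting both directions. The four arcs between two consecutive
layers form a closed trail through all vertices of those layers. A cut that
separates $u_i$ from $v_i$ crosses each of the two trails through $V_i$ at least
twice. A cut that splits no layer separates two consecutive layers, and so it
crosses all four arcs between them.

Thus $x\equiv1/2$ is feasible for~\eqref{eq:lp}. Its value is $n$, so it is
optimal.

\paragraph{Every cycle has length at most four.}
Suppose that a cycle has lowest layer $V_i$ and highest layer $V_j$, with
$j\ge i+3$. Split it at a vertex of $V_i$ and a vertex of $V_j$ into two
internally disjoint paths. One path uses a forward arc between $V_{i+1}$ and
$V_{i+2}$, and the other uses a backward arc between them. But any two such arcs
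share an endpoint, a contradiction.

So a cycle meets at most three layers. If it meets two, it has at most four
vertices. If it meets three, every second vertex lies in the middle layer, and
again it has at most four vertices.

\paragraph{The optimum.}
We use the counting argument of~\cite{KRY95}. In a strongly connected spanning
subgraph of $G_h$, contract cycles until one vertex remains. A cycle through a
contracted vertex lifts to a cycle that is at least as long, so all contracted
cycles have length at most four. Contracting a cycle of length $t\le4$ removes
$t-1$ vertices and at least $t\ge\frac43(t-1)$ arcs. Hence
\[
 \OPT(G_h)\ge\left\lceil\tfrac43(n-1)\right\rceil .
\]
The ratio $\OPT(G_h)/x(E)$ therefore tends to $4/3$. When $3$ divides $h$, we
have $n\equiv2\pmod3$, and this lower bound equals
$(4n-2)/3=(m+2n-2)/3$, the upper bound of Theorem~\ref{thm:count}.

\end{document}
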